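\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\H}{\mathscr{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\ke}{\mathsf{k}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\title{K--area homology and parallel transport on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Listing's theorem that the K--area homology is a semi homology theory from which singular homology can be recovered. The main step is one explicit formula, built from parallel transport along meridians. It identifies any bundle of curvature less than $1/2$ on $M\times S^n$, $n\geq 2$, with a pull back from $M$. The proof uses neither index theory nor gauge estimates, and the constant $1/2$ is optimal for even $n$.
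\end{abstract}

\section*{Introduction}

A vector bundle of small curvature sees only part of the topology of its base. Gromov's K--area \cite{Gr} makes this quantitative, and Listing \cite{Li10,Li12} refined it to an invariant of singular homology classes. Roughly, a class has finite K--area if it cannot be detected by bundles of arbitrarily small curvature, whatever their rank. These classes form subgroups $\H_k(M,A)\subseteq H_k(M,A)$, the \emph{K--area homology}. They can be much smaller than the singular homology groups; for a torus they all vanish. The first main theorem of the thesis \cite{Li12} says that the functor $\H$ nevertheless loses no information. We prove it for an arbitrary abelian coefficient group.

\begin{thm*}[Listing]
On pairs of compact smooth manifolds and continuous maps, $\H$ is a functor which satisfies the homotopy, dimension, additivity and excision axioms.

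This functor determines singular homology. More precisely, let $n\geq 2$ and let $\iota:M\to M\times S^n$ be the inclusion of a slice. Then $\theta\mapsto\theta\times[S^n]$ induces natural isomorphisms
\[
H_k(M,A)\longrightarrow \H_{k+n}(M\times S^n,A\times S^n)\big/\iota_*\H_{k+n}(M,A)
\]
which are compatible with the connecting homomorphisms.
\end{thm*}

Section \ref{s1} contains the definitions and the axioms. The real content of the theorem is that $\theta\times[S^n]$ has finite K--area for every $\theta$. We show this in section \ref{s2}, and section \ref{s3} concludes with the K\"unneth formula. The results of \cite{Li12} on curvature gaps in general and on scalar curvature are separate matters and are not treated here.

\subsubsection*{Earlier proofs}

The proof of finiteness in \cite[section 1.5]{Li12} passes to the Chern character by Adams operations and applies the index theorem to a family of Dirac operators over the singular space $M/A$.

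The closest work to ours is Listing's later paper \cite{Li13}, which avoids index theory and allows all coefficient groups. Its theorem 2.6 says that a bundle of small curvature on a product with a closed simply connected manifold is a pull back. We take from that paper the strategy of deducing finiteness from such a statement, and also the use of meridians. The argument there extends those of Gromov \cite[section $4\frac14$]{Gr} and Uhlenbeck \cite{Uh}; see also \cite{Fu}. It estimates the connection form in radial gauges on balls, bounds the transition functions together with their derivatives, and patches the gauges by matrix logarithms and cut off functions. The outcome is a smooth unitary isomorphism with control of the connection.

The theorem above needs much less, since a classifying map depends only on the topological complex vector bundle. We therefore give up unitarity and interpolate linearly between two parallel transports. The result is invertible unless the two transports send some unit vector to antipodal points, and a single integration excludes this. That integration is Gromov's holonomy estimate for a spherical lune. Charts, logarithms, derivative bounds and patching all disappear. The formula also preserves parallel sections, so the relative case requires no further work. The comparison of parallel transports from two poles is itself classical and goes back at least to Ruh's work on pinching \cite{Ru}.

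The shorter argument also improves the constant. For triviality of a bundle on the unit sphere it gives the threshold $1/2$ in place of the value $1/6$ in \cite{Li13}, which settles a question asked there (remark \ref{sharp}). Recently Cheng \cite{Ch} obtained the threshold $1/2$ even for nontrivial sphere bundles. His proof works with real Chern classes and the family index theorem and, for two--dimensional fibers, with Grothendieck's splitting theorem and fiberwise holomorphic sections.

\section{The K--area homology of a pair}\label{s1}

We recall the definitions of \cite{Li12}. A \emph{pair of compact manifolds} $(M,A)$ is a compact smooth manifold $M$ with a compact, possibly empty, submanifold $A$. Both may be disconnected and may have boundary. Homology has coefficients in a fixed abelian group, except that $[S^n]$ is the integral fundamental class. We use two standard facts from topology.
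\begin{itemize}
\item A continuous map $(M,A)\to(N,B)$ is homotopic to a smooth map of pairs. (Deform it so that it sends a neighborhood of $A$ into $B$, smooth it near $A$ as a map to $B$, and then smooth it elsewhere as a map to $N$, cf.~\cite[chapter 2]{Hi}.)
\item Let $\BU=\coprod_r\BU_r$, with a base point in each component. A complex vector bundle on $M$ with a frame over $A$ has a classifying map $M\to\BU$ which sends $A$ to base points. Up to homotopy relative to $A$, this map is unchanged by continuous complex linear bundle isomorphisms which preserve the frames.
\end{itemize}

A \emph{bundle on} $(M,A)$ is a Hermitian vector bundle $\E\to M$ with a Hermitian connection which has a parallel unitary frame on a neighborhood of $A$. Its rank may vary from component to component. The parallel frame defines the classifying map $\rho^\E$. Its choice is irrelevant, because two such frames differ by a locally constant unitary matrix and $\mathrm{U}(r)$ is connected. We say that $\E$ \emph{detects} $\theta\in H_k(M,A)$ if
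\[
0\neq\rho^\E_*\theta\in H_k(\BU,\rho^\E(A)).
\]
For $k>0$ the group on the right is $\bigoplus_rH_k(\BU_r)$.

Given a Riemannian metric $g$ on $M$, let $\|R^\E\|_g$ be the least constant $\kappa$ with $|R^\E(u,u')|_{op}\leq\kappa\,|u\wedge u'|_g$ for all tangent vectors $u,u'$. The \emph{K--area} of $\theta\in H_k(M,A)$ is
\[
\ke(M_g,A;\theta):=
\begin{cases}
\sup\bigl\{\|R^\E\|_g^{-1}\ \big|\ \E\text{ detects }\theta\bigr\}, & k\text{ even},\\[3pt]
\sup_{dt^2}\ \ke(M_g\times S^1_{dt^2},A\times S^1;\theta\times[S^1]), & k\text{ odd}.
\end{cases}
\]
Here $\sup\emptyset=0$, $0^{-1}=\infty$, and $dt^2$ runs through all metrics on the circle. We write $\ke(\theta)$ if the pair and the metric are clear, and set
\[
\H_k(M,A):=\{\theta\in H_k(M,A)\ |\ \ke(\theta)<\infty\}.
\]
A nonzero class of degree $0$ is nonzero on some component of $M$ disjoint from $A$. It is detected by the trivial flat bundle which has rank two on that component and rank one elsewhere. Hence $\H_0=0$, and only positive degrees need attention.

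\begin{prop}\label{basic}
The following hold for classes of degree $k>0$.
\begin{enumerate}
\item[(i)] $\ke(\theta\pm\eta)\leq\max\{\ke(\theta),\ke(\eta)\}$.
\item[(ii)] If $f:(M_g,A)\to(N_h,B)$ is smooth with $|df|\leq L$ and $L\geq1$, then $\ke(f_*\theta)\leq L^2\,\ke(\theta)$.
\item[(iii)] If $\theta=\theta_1+\theta_2$ on the disjoint union of $(M_1,A_1)$ and $(M_2,A_2)$, then $\ke(M_j,A_j;\theta_j)\leq\ke(\theta)$ for $j=1,2$.
\item[(iv)] Let $U\subseteq M$ be open with $\overline U\subseteq\mathrm{int}(A)$, and suppose that $(M\setminus U,A\setminus U)$ is a pair of compact manifolds. Give it the restricted metric and let $i$ be its inclusion into $(M,A)$. Then $\ke(i_*\theta)=\ke(\theta)$.
\end{enumerate}
\end{prop}

\begin{proof}
The case of odd $k$ follows from the even case by taking products with $S^1_{dt^2}$; in (ii) we have $|d(f\times\id)|\leq L$ for every $dt^2$. So let $k$ be even.

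(i) A bundle which detects $\theta\pm\eta$ detects $\theta$ or $\eta$.

(ii) If $\E$ detects $f_*\theta$, then $f^*\E$ is a bundle on $(M,A)$ which detects $\theta$, and $\|R^{f^*\E}\|_g\leq L^2\|R^\E\|_h$.

(iii) Extend a bundle which detects $\theta_j$ by a trivial flat bundle on the other summand. The classifying map is constant on that summand, so the extension detects $\theta$.

(iv) By (ii) it suffices to show $\ke(i_*\theta)\geq\ke(\theta)$. Let $\E'$ detect $\theta$, and choose $r$ such that $\rho^{\E'}_*\theta$ has a nonzero component in $H_k(\BU_r)$. On the components of $M\setminus U$ where $\E'$ has a different rank, replace it by the trivial flat bundle of rank $r$. The new bundle, again called $\E'$, still detects $\theta$, and its curvature has not increased.

Let $V'\subseteq M\setminus U$ be an open neighborhood of $A\setminus U$ on which $\E'$ has a parallel frame. The open sets $M\setminus\overline U$ and $V'\cup U$ cover $M$, and their intersection lies in $V'$. Use the frame to glue $\E'$ on the first set to the trivial flat bundle of rank $r$ on the second. This gives a bundle $\E$ on $(M,A)$ with $i^*\E=\E'$ and $\|R^\E\|_g=\|R^{\E'}\|_g$. It detects $i_*\theta$.
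\end{proof}

\begin{thm}\label{axioms}
The groups $\H_k(M,A)$ do not depend on the metric. They form a subfunctor of singular homology which satisfies the homotopy, dimension, additivity and excision axioms.
\end{thm}

\begin{proof}
By (i), $\H_k(M,A)$ is a subgroup. By (ii) and compactness it is preserved by smooth maps, hence by continuous ones. The identity map shows that it is independent of the metric. The homotopy and dimension axioms pass to any subfunctor of singular homology. By (iii) and (iv), the additivity and excision isomorphisms of singular homology restrict to isomorphisms on $\H$.
\end{proof}

With the zero maps as connecting homomorphisms, the long sequence of a pair is a chain complex, because the composition $H_k(A)\to H_k(M)\to H_k(M,A)$ vanishes. Thus $\H$ is a semi homology theory in the sense of \cite{Li12}.

\section{Bundles of small curvature on $M\times S^n$}\label{s2}

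From now on $n\geq2$ and $S^n\subseteq\mathbb{R}^{n+1}$ is the unit sphere. Fix $p\in S^n$, let $\iota:M\to M\times S^n$ be the map $x\mapsto(x,p)$, and let $\pr:M\times S^n\to M$ be the projection.

\begin{prop}\label{key}
Let $\E\to M\times S^n$ be a Hermitian vector bundle with a Hermitian connection. Suppose there is $\kappa<\frac12$ with $|R^\E(u,u')|_{op}\leq\kappa\,|u\wedge u'|$ for all $u,u'$ tangent to the factor $S^n$. Then there is a continuous complex linear isomorphism
\[
\Phi:\pr^*\iota^*\E\longrightarrow\E .
\]
Moreover, $\Phi_{(x,y)}\,e(x,p)=e(x,y)$ for all $y$ whenever $e$ is a parallel section of $\E$ over $\{x\}\times S^n$.
\end{prop}

\begin{proof}
Let $\Sigma=S^n\cap p^\perp$ be the equator. For $v\in\Sigma$ consider the meridian $c(t,v)=\cos t\cdot p+\sin t\cdot v$, $0\leq t\leq\pi$, and the parallel transports along it,
\[
P_v(t):\E_{(x,p)}\to\E_{(x,c(t,v))},\qquad T_v:=P_v(\pi):\E_{(x,p)}\to\E_{(x,-p)}.
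\]
These maps are unitary and depend smoothly on $(x,t,v)$. Fix $w\in\Sigma$ and define
\begin{equation}\label{formula}
\Phi_{(x,c(t,v))}:=P_v(t)\,T_v^{-1}\Bigl[\bigl(1-\tfrac t\pi\bigr)T_v+\tfrac t\pi\,T_w\Bigr].
\end{equation}
The right hand side is the identity for $t=0$ and is $T_w$ for $t=\pi$. In both cases it is independent of $v$. Since $\id\times c:M\times[0,\pi]\times\Sigma\to M\times S^n$ is a quotient map, $\Phi$ is well defined and continuous. If $e$ is parallel over $\{x\}\times S^n$, then $T_ve(x,p)=T_we(x,p)$, so \eqref{formula} sends $e(x,p)$ to $P_v(t)e(x,p)=e(x,c(t,v))$.

It remains to show that \eqref{formula} is injective. If it annihilates a unit vector $\xi$, then $0$ lies on the segment between the unit vectors $T_v\xi$ and $T_w\xi$, so these are antipodal. As $n\geq2$, we can join $v$ to $w$ in $\Sigma$ by a unit speed arc $v(s)$ of length at most $\pi$. Consider the section $\sigma(s,t)=P_{v(s)}(t)\xi$ along $(x,c(t,v(s)))$. It satisfies $|\sigma|=1$ and $\nabla_t\sigma=0$, hence
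\[
|\nabla_t\nabla_s\sigma|=|R^\E(\partial_tc,\partial_sc)\sigma|\leq\kappa\,|\partial_tc\wedge\partial_sc|=\kappa\sin t .
\]
At $t=0$ and $t=\pi$ the base point does not move with $s$, so there $\nabla_s$ is the ordinary derivative in a fixed fiber. In particular $\nabla_s\sigma=0$ at $t=0$, and integration along the meridian gives
\[
\Bigl|\frac{d}{ds}T_{v(s)}\xi\Bigr|=|\nabla_s\sigma(s,\pi)|\leq\int_0^\pi\kappa\sin t\,dt=2\kappa<1.
\]
Thus $s\mapsto T_{v(s)}\xi$ is a curve of length less than $\pi$ in the unit sphere of $\E_{(x,-p)}$. Its end points cannot be antipodal.
\end{proof}

\begin{cor}\label{finite}
For every metric $g$ on $M$ and every $\theta\in H_k(M,A)$,
\[
\ke(M_g\times S^n,A\times S^n;\theta\times[S^n])\leq2 .
\]
\end{cor}

\begin{proof}
Let $k+n$ be even and let $\E$ be a bundle on $(M\times S^n,A\times S^n)$ with $\|R^\E\|<\frac12$. Over $A\times S^n$, the isomorphism $\Phi$ carries the pull back of the parallel frame of $\iota^*\E$ to the parallel frame of $\E$. Hence $\rho^\E$ and $\rho^{\iota^*\E}\circ\pr$ are homotopic relative to $A\times S^n$. Since $\pr_*(\theta\times[S^n])=0$, the bundle $\E$ does not detect $\theta\times[S^n]$.

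If $k+n$ is odd, apply the even case to the class $\theta\times[S^1]$ on the pair $(M_g\times S^1_{dt^2},A\times S^1)$ and exchange the factors $S^1$ and $S^n$. This changes the class at most by a sign, and the bound does not depend on $dt^2$.
\end{proof}

\begin{rem}\label{sharp}
For $M$ a point, proposition \ref{key} says that a Hermitian bundle on $S^n$ with $\|R^\E\|<\frac12$ is trivial, and not merely stably trivial. After \cite[corollary 2.5]{Li13} it is asked whether an even dimensional sphere carries a nontrivial bundle with $\frac16\leq\|R^\E\|<\frac12$. The answer is therefore negative. For even $n$ the constant is optimal, since the half spinor bundles are nontrivial and have curvature norm $\frac12$ (cf.~\cite[section 1.3]{Li12}).
\end{rem}

\section{Recovering singular homology}\label{s3}

The remaining step is formal and follows \cite[section 1.6]{Li12}. By theorem \ref{axioms}, the quotient
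\[
\widehat\H^{\,n}_k(M,A):=\H_{k+n}(M\times S^n,A\times S^n)\big/\iota_*\H_{k+n}(M,A)
\]
is a functor of $(M,A)$, and it is constructed from $\H$ alone. We write $[\zeta]$ for the coset of $\zeta$.

\begin{thm}\label{stable}
For $n\geq2$ and all $k\in\Z$, the map
\[
\Psi:H_k(M,A)\to\widehat\H^{\,n}_k(M,A),\qquad\theta\mapsto\bigl[\theta\times[S^n]\bigr],
\]
is a natural isomorphism.
\end{thm}

\begin{proof}
The homology of $S^n$ is free. So by the K\"unneth formula each class $\zeta\in H_{k+n}(M\times S^n,A\times S^n)$ has a unique decomposition
\begin{equation}\label{kunneth}
\zeta=\iota_*\eta+\theta\times[S^n],\qquad\eta\in H_{k+n}(M,A),\quad\theta\in H_k(M,A),
\end{equation}
and $\eta=\pr_*\zeta$. The second summand has finite K--area by corollary \ref{finite}. By functoriality, $\zeta$ therefore has finite K--area if and only if $\eta$ has. Hence
\[
\H_{k+n}(M\times S^n,A\times S^n)=\iota_*\H_{k+n}(M,A)\oplus\bigl(H_k(M,A)\times[S^n]\bigr),
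\]
and $\Psi$ is bijective. It is natural because $(f\times\id)_*(\theta\times[S^n])=f_*\theta\times[S^n]$.
\end{proof}

Finally, let $\partial$ be the connecting homomorphism of singular homology. By corollary \ref{finite}, Listing's \emph{$n$--connecting homomorphism}
\[
\partial^n:\H_k(M,A)\to\H_{k+n-1}(A\times S^n),\qquad\theta\mapsto\partial\theta\times[S^n],
\]
is well defined and natural. It induces a map $\widehat\partial:\widehat\H^{\,n}_k(M,A)\to\widehat\H^{\,n}_{k-1}(A)$ as follows. For $\zeta\in\H_{k+n}(M\times S^n,A\times S^n)$, decomposed as in \eqref{kunneth}, the class $\zeta-\iota_*\pr_*\zeta=\theta\times[S^n]$ depends only on $[\zeta]$. Since $\partial(\theta\times[S^n])=\partial\theta\times[S^n]$ and the cross product with $[S^n]$ is injective, the equation
\[
\alpha\times[S^n]=\partial^n(\zeta-\iota_*\pr_*\zeta)
\]
has the unique solution $\alpha=\partial\theta\times[S^n]$, which lies in $\H_{k+n-1}(A\times S^n)$. We set $\widehat\partial[\zeta]:=[\alpha]$. Then $\widehat\partial\,\Psi(\theta)=\Psi(\partial\theta)$, and we obtain:

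\begin{cor}\label{connecting}
For $n\geq2$, the map $\Psi:(H_*,\partial)\to(\widehat\H^{\,n}_*,\widehat\partial)$ is a natural isomorphism which commutes with the connecting homomorphisms.
\end{cor}

Theorems \ref{axioms} and \ref{stable} together with corollary \ref{connecting} prove the theorem stated in the introduction.

\end{document}
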